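\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Fun}{\operatorname{Fun}}

\title[Exact localization for the Kazhdan--Laumon category]{The exact localization of the Grothendieck group of the Kazhdan--Laumon category}
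\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this paper we determine exactly which denominators are needed to express the classes of objects of the Kazhdan--Laumon category through objects of finite projective dimension. This category $\cA$ was glued in \cite{KL} from perverse sheaves on the basic affine space $G/U$ of a semisimple group $G$. Over a finite field the Tate twist makes $K_0(\cA)$ a module over $\Z[u,u^{-1}]$.

Kazhdan and Laumon expected $\cA$ to have finite cohomological dimension. Bezrukavnikov and Polishchuk disproved this for $\SL_3$, by finding an obstruction at a primitive sixth root of unity \cite[Appendix]{P}. Polishchuk proposed instead that objects of finite projective dimension should generate a localization of $K_0(\cA)$, and he proved this in types $A_1$, $A_2$, $A_3$ and $B_2$. Morton-Ferguson \cite{MF1} proved it in all types, for the localization at a product of polynomials $1-u^i$.

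We attach to $G$ a finite set $D(G)$ of integers $d\ge2$, given explicitly by characters of Weyl groups. Our main theorem says that \emph{a localization of $K_0(\cA)$ is generated by objects of finite projective dimension if and only if it inverts the cyclotomic polynomials $\Phi_d(u)$, $d\in D(G)$}. For $\SL_3$ one has to invert $1+u^3$ and nothing else. The factor $1-u$, which is inverted in \cite{MF1}, is never needed. The method that removes it also works over an algebraically closed field, where $u=1$ and inverting $1-u$ kills the Grothendieck group. There we show that it is enough to invert the prime numbers in $D(G)$.

The starting point is the $K_0$-version of Polishchuk's canonical complex. As in \cite{MF1,MF3}, we combine it with monodromic Hecke algebras and the eigenvalues of the full twist. Two further steps are required. First, we find all zeros of an analogue of Varchenko's determinant \cite{V} with coefficients in a Hecke algebra. For this we use perverse sheaves on the reflection arrangement, as described by Kapranov and Schechtman \cite{KS}; the relation of such sheaves with Varchenko's form goes back to \cite{BFS}. Second, we produce objects of finite projective dimension as direct summands of certain iterated cones. These account for the point $u=1$.

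Section 1 contains the statement and examples. In section 2 we glue modules over a Hecke algebra, and in section 3 we find the zeros of the resulting determinant. Section 4 deals with monodromic objects of the glued category. The theorem is proved in section 5.

\bigskip
\noindent{\bf Notation.}
The field $k$ has characteristic $p>2$ and is finite or algebraically closed. The group $G$ is split, semisimple and simply connected, with Borel subgroup $B=TU$, root system $R$ and Weyl group $(W,S)$. \emph{We assume that $G$ has a simple factor of rank at least $2$}; otherwise $\cA$ is the category of perverse sheaves on an affine space. Put $X=G/U$. We write $\cF_w$ for the gluing functor $F_{w,!}$ of \cite[5.2]{P}, $\phi_w$ for its action on $K_0(X)=K_0(D^b_c(X,\overline\Q_l))$, and $\cA=\cA_k$ for the glued category. We set
$$Z=\Z[u,u^{-1}],\qquad t=u^{-1},\qquad h=u-1,\qquad u\cdot[C]=[C(-1)].$$
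For finite $k$ the $Z$-modules $K_0(X)$ and $K_0(\cA)$ are free. References to \cite{P} follow the numbering of the arXiv version.

\section{Formulation of the theorem}

\subsection{The set $D(G)$}
Suppose first that $W$ is irreducible of rank $r$, with complex reflection representation $\hh$. A \emph{flat} is an intersection $Y$ of reflection hyperplanes (possibly $Y=\hh$). Let $W_Y$ be its pointwise stabilizer, and let $Y^\circ\subset Y$ be the complement of all smaller flats. For an irreducible representation $E$ of $W$ define the integers
$$n_E=\sum_{\sigma}\Bigl(1-\frac{\operatorname{Tr}(\sigma,E)}{\dim E}\Bigr),\qquad
b_E=(-1)^{r-1}\sum_{Y\ne0}\chi(Y^\circ/\C^*)\dim E^{W_Y}.$$
Here $\sigma$ runs over the reflections and $\chi$ is the Euler characteristic. If $E$ is nontrivial, then $0<n_E\le|R|$. If $1=m_1<m_2\le\dots\le m_r$ are the exponents, then by \cite{Br}
\begin{equation}\label{sign}
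n_{\sgn}=|R|,\qquad b_{\sgn}=(m_2-1)\cdots(m_r-1)>0.
\end{equation}
Put $D^\circ(W)=\emptyset$ in type $A_1$ and $D^\circ(W)=\{2,6\}$ in type $A_2$. In all other types put
$$D^\circ(W)=\{d\ge2\ |\ d\text{ divides }n_E\text{ for some nontrivial }E\text{ with }b_E\ne0\}.$$
For an arbitrary Weyl group let $D(W)$ be the union of the sets $D^\circ(W_J)$ over all connected $J\subset S$.

A \emph{Kummer sheaf} on a torus over $\overline k$ is a rank one local system trivialized by an isogeny $x\mapsto x^n$, $p\nmid n$. For a Kummer sheaf $\LL$ on $T$ let $R_\LL$ be the system of roots $\alpha$ with $(\alpha^\vee)^*\LL$ trivial, and let $W_\LL$ be its Weyl group. We define
$$D(G)=\bigcup_\LL D(W_\LL),\qquad Z_D=Z[\Phi_d(u)^{-1},\ d\in D(G)].$$

\subsection{Main theorem}
We say that $A\in D^b(\cA)$ has \emph{finite projective dimension} if for every $A'\in\cA_{\overline k}$ one has $\Ext^i_{\cA_{\overline k}}(A_{\overline k},A')=0$ for $i\gg0$. Let $K^{fp}\subset K_0(\cA)$ be the span of the objects of $\cA$ with this property.

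\begin{thm}\label{main}
\textup{(i)} Let $k$ be finite and let $\Sigma\subset Z$ be a multiplicative set. Then $\Sigma^{-1}K^{fp}=\Sigma^{-1}K_0(\cA)$ if and only if $\Phi_d(u)$ is invertible in $\Sigma^{-1}Z$ for every $d\in D(G)$.

\textup{(ii)} Let $k$ be algebraically closed and let $N$ be the product of the prime numbers in $D(G)$. Then $K^{fp}[1/N]=K_0(\cA)[1/N]$.
\end{thm}

\subsection{Examples}
Let $G$ be almost simple. By Borel--de Siebenthal theory the diagram of $R_\LL^\vee$ is a proper subdiagram of the extended Dynkin diagram of $R^\vee$. The complement of a vertex whose label is prime to $p$ does occur. Hence $D(G)=D(W)$, except that one has to add the sets $D(W')$ for the following types of $W'$: $D_n$ for $\Sp_{2n}$; $B_4$ for $F_4$; $A_7$ for $E_7$; $D_8$ and (if $p\ne3$) $A_8$ for $E_8$. In small rank we get:
$$\begin{array}{l|l}
G & D(G)\\ \hline
\SL_3 & 2,6\\
\Sp_4 & 2,4,8\\
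G_2,\ \SL_4 & 2,3,4,6,12\\
\mathrm{Spin}_7,\ \Sp_6 & 2,3,4,5,6,8,9,10,12,18\\
\SL_5 & 2,3,4,5,6,10,12,15,20
\end{array}$$
The numbers $n_E$, which record the eigenvalues of the full twist, do not suffice to give the answer. For instance, the representation $(2,1,1)$ of $S_4$ has $n_E=8$ but $b_E=2\cdot3-6\cdot1=0$. The same happens for the representation $(3,2)$ of $S_5$.

By \eqref{sign} the largest element of $D(G)$ is $2\ell(w_0)$. In the arXiv version of \cite{MF1} the polynomial to be inverted is printed as $\prod_{i=1}^{\ell(w_0)}(1-v^{2i})$, where $v^2=u$. So the range of $i$ there has to be extended to $2\ell(w_0)$. For $\SL_3$ this can already be seen from the appendix to \cite{P}.

\section{Gluing of modules over a Hecke algebra}

In this section and the next $(W,S)$ is any Weyl group, $r=|S|$, and $P_W(t)=\sum_wt^{\ell(w)}$.

\subsection{Chambers and faces}\label{faces}
We identify $w\in W$ with the chamber $w^{-1}C_0$, where $C_0$ is the dominant chamber. Then $w$ and $sw$ are adjacent along the wall of $w^{-1}\alpha_s$. A coset $F=W_Jy$ is the set of chambers around a face, which we also denote by $F$ and call a face \emph{of type $J$}. Let $g_F(w)$ be the element of the coset $F$ closest to $w$. A wall separates $w$ from $g_F(w)$ exactly when it strictly separates $w$ from the face $F$.

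Let $V$ be a module with operators $\phi_w$ such that $\phi_w\phi_{w'}=\phi_{ww'}$ whenever the lengths add. Put $\tau_{w',w}=\phi_{w'w^{-1}}$. Then $\tau_{w'',w'}\tau_{w',w}=\tau_{w'',w}$ if $w'$ lies on a geodesic from $w$ to $w''$. For cosets $F\subset F'$ let $p_F:V^{F'}\to V^F$ be the restriction, and define its section $i_F$ by
$$(i_Fx)_w=\tau_{w,g_F(w)}\,x_{g_F(w)}.$$
These maps are transitive. Unless another coset is specified, $F'=W$. The $K_0$-version of the canonical complex \cite[11.5]{P} is the identity
\begin{equation}\label{canon}
\sum_{J\subset S}(-1)^{|J|}\sum_{F\in W_J\backslash W}i_Fp_F=\iota,\qquad(\iota x)_w=\phi_{w_0}x_{w_0w}.
\end{equation}
Indeed, the coefficient of $\phi_nx_{n^{-1}w}$ in the $w$-component of the left side is the sum of $(-1)^{|J|}$ over all $J\subset\{s\,|\,ns>n\}$. This sum vanishes for $n\ne w_0$. Note that $\iota^2$ acts componentwise by the central element $\pi=\phi_{w_0}^2$.

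Let $H=H(W)$ be the Hecke algebra over $Z$ with basis $\phi_w$ and quadratic relations $(\phi_s-1)(\phi_s+t)=0$. Thus $T_w=(-1)^{\ell(w)}\phi_w$ is the standard basis for the parameter $t$. We denote by $\mathbf 1$ and $\sgn$ the characters $\phi_s\mapsto1$ and $\phi_s\mapsto-t$. For an $H$-module $V$ and a face $F$ of type $J$ put $V_s=(\phi_s-1)V$ and
$$K_F(V)=\{x\in V^F\ |\ x_{sw}-x_w\in V_s\text{ for }s\in J,\ w\in F\}.$$
Since $\phi_s^2-1=(1-t)(\phi_s-1)$, this agrees with the definition in \cite[11.2]{P} when $h$ is invertible.

The maps $i_F$ respect these submodules. To see this, write $w=ng_F(w)$. Either $g_F(sw)=g_F(w)$, and then the components of $i_Fx$ at $w$ and $sw$ differ by $\phi_s^{\pm1}$. Or $sn=ns'$ with $s'\in J$, and then $g_F(sw)=s'g_F(w)$ and $\phi_s\phi_n=\phi_n\phi_{s'}$. So we can define
$$Q_W(V)=K_W(V)\Big/\sum_{y\in W}i_y(V).$$

\begin{lem}\label{induct}
\textup{(i)} $Q_W(V)$ surjects onto $Q_{W_J}(V)$.

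\textup{(ii)} If a scalar $a$ kills $Q_{W_J}(V)$ for all $J\ne S$, then $a(\pi-1)$ kills $Q_W(V)$.
\end{lem}

\begin{proof}
(i) The map $p_F:K_W(V)\to K_F(V)$ is onto, and $p_Fi_y=i_g\tau_{g,y}$ with $g=g_F(y)$.

(ii) By \eqref{canon}, $\iota$ preserves $K_W(V)$, and $a(\iota-(-1)^r)$ maps $K_W(V)$ into $\sum i_y(V)$. Compose this map with $\iota+(-1)^r$.
\end{proof}

\subsection{Kazhdan--Lusztig bases}
After rescaling, the two bases of \cite{KLu} give $Z$-bases $(c_x)$ and $(c'_x)$ of $H$ with the following property, which persists under any base change. The $c_x$ with $sx<x$ span the kernel of left multiplication by $\phi_s-1$, and the $c'_x$ with $sx<x$ span its image. We write $e=c'_{w_0}=\sum_wT_w$ and $I(x)=\{s\,|\,sx>x\}$.

Let $v[y]$ denote the tuple with $v$ at the place $y$ and zeros elsewhere. Let $L_F(V)$ be the quotient of $V^F$ by the elements $v[y]-v[sy]$ with $s\in J$ and $\phi_sv=v$. The formula $v[y]\mapsto i_y(v)$ defines a map
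$$M_F:L_F(V)\to K_F(V),$$
and $Q_W(V)$ is the cokernel of $M_W$. For $V=H$ we have
\begin{equation}\label{bases}
\begin{aligned}
\bigoplus_{F\in W_J\backslash W}K_F(H)&=\bigoplus_x\Fun(W_{J\cap I(x)}\backslash W,Z)\,c'_x,\\
\bigoplus_{F\in W_J\backslash W}L_F(H)&=\bigoplus_xZ[W_{J-I(x)}\backslash W]\,c_x.
\end{aligned}
\end{equation}
(For $J=S$ the first line corresponds to the list of simple objects in \cite{MF2}.) Since $I(xw_0)=S-I(x)$, the modules $L_W(H)$ and $K_W(H)$ are free of the same rank. Let $\Delta_W(t)\in Z$ be the determinant of the map $M_W$ between them. For a product of Weyl groups this map is the tensor product of the maps for the factors.

In the next two lemmas we allow any extension of scalars. The differentials in all complexes carry the usual signs.

\begin{lem}\label{exact}
Let $V$ be projective, or let $V=\sgn$ and $1+t$ be invertible. Then the complexes
$$K_W(V)\to\bigoplus_{|J|=r-1}\bigoplus_FK_F(V)\to\dots\to V^W,\qquad
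V^W\to\bigoplus_{|J|=1}\bigoplus_FL_F(V)\to\dots\to L_W(V)$$
have homology only at the term $V^W$. It equals $V/\sum_sV_s$ for the first complex and $\bigcap_s\ker(\phi_s-1)$ for the second.
\end{lem}

\begin{proof}
The homology at $V^W$ is read off from the definitions. For the exactness we may replace a projective $V$ by $H$. By \eqref{bases}, the first complex is then a direct sum of total complexes of cubes $J\mapsto\Fun(W_{J\cap I}\backslash W)$, and the second is a sum of duals of such complexes. The same holds for $\sgn$, with $I=\emptyset$. If some $s$ is not in $I$, then the arrows of the cube in the direction $s$ are isomorphisms. If $I=S$, we get the augmented chain complex of the Coxeter sphere.
\end{proof}

\begin{lem}\label{tor}
Let $\mu:K_W(H)\otimes_HV\to K_W(V)$ be the natural map.

\textup{(i)} If $P_W(t)$ is invertible, then $\mu$ is bijective.

\textup{(ii)} If $r\ge2$ and $P_{W_J}(t)$ is invertible for all $J\ne S$, then the kernel and the cokernel of $\mu$ are isomorphic to those of the map $eH\otimes_HV\to\bigcap_sV_s$.
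\end{lem}

\begin{proof}
The right module $N_J=H/\sum_{s\in J}(\phi_s-1)H$ has the basis $\{c'_x\,|\,J\subset I(x)\}$. It is projective if $P_{W_J}(t)$ is invertible, and $N_S=\mathbf1$. There are two complexes
\begin{gather*}
0\to K_W(H)\to H^W\to\bigoplus_{|J|=1}N_J^{W_J\backslash W}\to\dots\to N_S\to0,\\
0\to eH\to H\to\bigoplus_{|J|=1}N_J\to\dots\to N_S\to0.
\end{gather*}
Both are exact. Indeed, in the first one the coefficient of $c'_x$ is a sum of augmented cochain complexes of permutohedra, one for each coset of $W_{I(x)}$. In the second one, for $x\ne w_0$, it is the augmented cochain complex of the simplex on $I(x)$. In case (i) the first complex splits. In case (ii) both kernels are $\Tor^H_r(\mathbf1,V)$ and both cokernels are $\Tor^H_{r-1}(\mathbf1,V)$.
\end{proof}

\section{Zeros of the determinant}

We write $H_\zeta$ for the specialization of $H$ at $t=\zeta\in\C^*$.

\subsection{A perverse sheaf on the reflection arrangement}
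We recall the result of \cite{KS} in the form given in \cite[\S1]{FKS}. Suppose we are given finite-dimensional spaces $E_F$ indexed by the faces, and two transitive systems of maps $\gamma:E_{F'}\to E_F$ and $\delta:E_F\to E_{F'}$, defined for cosets $F\subset F'$. Let $\varphi_{F,F'}$ be the composition $E_F\to E_W\to E_{F'}$. Assume that
\begin{enumerate}
\item $\gamma\delta=\mathrm{id}$;
\item $\varphi_{F',F''}\varphi_{F,F'}=\varphi_{F,F''}$ if some segment from the face $F$ to the face $F''$ meets $F'$;
\item $\varphi_{F,F'}$ is invertible if the faces $F$ and $F'$ span the same flat.
\end{enumerate}
These conditions are self-dual. Such data define a perverse sheaf on $\hh$ which is smooth along the strata $Y^\circ$. Its half-monodromies on $\hh^\circ$ are the maps $\varphi$ between adjacent chambers. Its stalk at a point of a face $F'$ is the complex $(\bigoplus_{F\subset F'}E_F,\delta)$, with the chambers in degree $-r$. Its costalk at $0$ is the complex $(\bigoplus_FE_F,\gamma)$, with $E_W$ in degree $0$.

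\begin{prop}\label{euler}
Let $r\ge2$. Let $V\ne\mathbf1$ be a simple $H_\zeta$-module which is projective or equal to $\sgn$. Assume that $\pi=1$ on $V$ and that $M_F:L_F(V)\to K_F(V)$ is bijective for all $F\ne W$. Then
$$\dim Q_W(V)=(-1)^{r-1}\sum_{Y\ne0}\chi(Y^\circ/\C^*)\,\dim\Bigl(V\Big/\sum_{s\in J(Y)}V_s\Bigr),$$
where $J(Y)$ is the type of a face spanning $Y$.
\end{prop}

\begin{proof}
We first check (1)--(3) for the data $(K_F(V),p_F,i_F)$. Condition (1) is clear. In the situation of (2), let $w\in F''$. A wall which strictly separates $w$ from the face $F'$ also strictly separates it from $F$. Hence $g_Fg_{F'}(w)=g_F(w)$, and $g_{F'}(w)$ lies on a geodesic from $g_F(w)$ to $w$. This gives (2). In the situation of (3) the map $g_F:F'\to F$ is a bijection. So $\varphi_{F,F'}$ and $\varphi_{F',F}$ are injective, and therefore invertible.

Let $\cG$ be the perverse sheaf defined by the dual data. Lemma \ref{exact}, applied to all $W_J$, shows that $\cG=\cS[r]$ for a constructible sheaf $\cS$. The rank of $\cS$ on $Y^\circ$ is $\dim V/\sum_{s\in J(Y)}V_s$. In particular $\cS_0=0$.

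The costalk of $\cG$ at $0$ is dual to the complex $V^W\to\dots\to K_W(V)$ formed by the maps $i_F$. By assumption this is the second complex of Lemma \ref{exact}, which is acyclic, with its last term replaced by $K_W(V)$. So the costalk lies in degrees $0$ and $1$, and its $H^0$ is $Q_W(V)^*$. It follows that $H^n(\hh-0,\cS)$ vanishes for $n\ne r-1,r$ and equals $Q_W(V)^*$ for $n=r-1$.

The loop given by a $\C^*$-orbit in $\hh^\circ$ is the full twist \cite{D1}, so its monodromy on $\cS$ is trivial. Since $\cS[r]$ is perverse, $\cS$ has no local sections supported on the walls. Hence $\cS$ has trivial monodromy on all $\C^*$-orbits, and descends to a sheaf $\overline\cS$ on $\mathbb P(\hh)$. If $H^*(\mathbb P(\hh),\overline\cS)$ is nonzero, let $a$ and $b$ be its lowest and highest degrees. The Gysin sequence shows that $H^a(\hh-0,\cS)$ and $H^{b+1}(\hh-0,\cS)$ are nonzero, so $a=b=r-1$. Thus in all cases $H^*(\mathbb P(\hh),\overline\cS)$ is $Q_W(V)^*$ placed in degree $r-1$. It remains to compute its Euler characteristic stratum by stratum.
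\end{proof}

\subsection{Roots of unity}

\begin{thm}\label{zeros}
Let $\zeta\in\C^*$, $\zeta\ne1$, have order $d\le\infty$. Then $\Delta_W(\zeta)=0$ if and only if $d\in D(W)$. Moreover, if $W$ is irreducible and not of type $A_1$ or $A_2$, then $P_W(\zeta)=0$ implies $d\in D(W)$.
\end{thm}

\begin{proof}
The equality $\Delta_W(\zeta)=0$ means that $Q_W(H_\zeta)\ne0$. We use induction on $r$, and we may assume that $W$ is irreducible. For $r=1$ we have $i_s(v)-i_1(\phi_sv)=(0,(1-\phi_s^2)v)$, so $Q_W(H_\zeta)=0$. Let $r\ge2$. If $d\in D(W_J)$ for some $J\ne S$, we conclude by Lemma \ref{induct}(i). So assume that $d\notin D(W_J)$, and hence $\Delta_{W_J}(\zeta)\ne0$, for all $J\ne S$. Then for $F$ of such a type $J$ the map $M_F$ is bijective on all projective $H_\zeta(W_J)$-modules.

\smallskip
\emph{Case 1: $P_W(\zeta)\ne0$.} The algebra $H_\zeta$ is semisimple \cite{GU}. Its simple modules $V_E$ are the specializations of the generic ones, which we label so that $\phi_w$ becomes $w|_E$ at $t=1$. The element $\pi$ acts on $V_E$ by $\zeta^{n_E}$ \cite[9.2.2]{GP}. Taking the trace of the idempotent of $\mathbf1$ in $H(W_J)$, we get $\dim V_E/\sum_{s\in J}(V_E)_s=\dim E^{W_J}$. Clearly $Q_W(\mathbf1)=0$. For nontrivial $E$, the space $Q_W(V_E)$ is zero if $\zeta^{n_E}\ne1$, by Lemma \ref{induct}(ii). Otherwise it has dimension $b_E$, by Proposition \ref{euler}. This is the assertion. (In type $A_2$ one has $n_E\in\{0,3,6\}$, and $d=3$ does not fall under this case.)

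\smallskip
\emph{Case 2: $P_W(\zeta)=0$, but $P_{W_J}(\zeta)\ne0$ for all $J\ne S$.} Here $\zeta\ne-1$, and $\sgn$ is projective over $H_\zeta(W_J)$ for $J\neq S$. For $V=\sgn$ the map $M_W$ is Varchenko's matrix
$$\mathsf M=\bigl((-t)^{\ell(wy^{-1})}\bigr)_{w,y\in W}$$
at $t=\zeta$. It kills the vector $z=((-1)^{\ell(y)})_y$. Hence $Q_W(\sgn)\ne0$, and Lemma \ref{induct}(ii) shows that $d$ divides $|R|$. By Proposition \ref{euler}, $\dim Q_W(\sgn)=b_{\sgn}$.

Suppose that $W$ is not of type $A_2$. Then $b_{\sgn}\ge2$ and $d\in D(W)$ by \eqref{sign}. If $Q_W(H_\zeta)$ were zero, then $Q_W(\sgn)$ would be the cokernel of $\mu$. This cokernel has dimension at most $1$ by Lemma \ref{tor}(ii). So $\Delta_W(\zeta)=0$.

In type $A_2$ we have $d=3$, and we must show that the right module $Q_W(H_\zeta)$ is zero. The simple modules are $\mathbf1$ and $\sgn$, so it suffices to check that $V^W\to K_W(H_\zeta)\otimes_{H_\zeta}V$ is onto for these two. For $V=\mathbf1$ this holds because $\mu$ is bijective by Lemma \ref{tor}(ii). For $V=\sgn$ the same lemma shows that the target has dimension $6$, so it is enough to prove injectivity. Since $b_{\sgn}=1$, the kernel of $\mathsf M$ is $\C z$. The image of $z$ is $((-1)^{\ell(w)}e)_w\otimes1$. The tuple $((-1)^{\ell(w)}e)_w$ spans the sign component of $K_W(H_\zeta)$ for the action of $W$ by right translation of the indices. This component is a direct summand isomorphic to the right module $\sgn$. Hence the image of $z$ is nonzero.

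\smallskip
\emph{Case 3: $P_{W_J}(\zeta)=0$ for some $J\ne S$.} Take a minimal such $J$; it is connected. Since $\Delta_{W_J}(\zeta)\ne0$, Case 2 shows that either $J$ has type $A_1$ and $d=2$, or $J$ has type $A_2$ and $d=3$. Let $J'\supset J$ be connected, with one more vertex. Then $d\in D^\circ(W_{J'})$ by \eqref{sign}, so $J'=S$. It remains to show that $\Delta_W(\zeta)=0$ when $r=2$ and $d=2$, and when $W$ has type $A_3$ or $B_3$ and $d=3$.

Let $S=\{s,s'\}$ and $t=-1$. Put $v=\sum_w\ell(w)T_w$. Both generators fix $e$ and send $v$ to $v+e$, so $\phi_wv=v+\ell(w)e$. Since $\ell(w)+\ell(ww_0)$ is constant, $M_W$ kills
$$v[1]+v[w_0]-v[s]-v[w_0s].$$
As $\phi_sv\ne v$, the element $v$ involves some $c_x$ with $s\in I(x)$. None of $w_0$, $s$, $w_0s$ lies in $W_{S-I(x)}\subset\{1,s'\}$. So the displayed element is nonzero in $L_W(H_\zeta)$ by \eqref{bases}.

Now let $d=3$. Let $m_J\in\Q(t)$ be the diagonal entry of the inverse of Varchenko's matrix for $W_J$. Suppose that $\Delta_W(\zeta)\ne0$. Then $e[1]\in K_W(H)$ lies in the image of $M_W$ over the local ring at $\zeta$. Applying $\sgn$, we find that $P_W(t)m_S$ is regular at $\zeta$.

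On the other hand, there is the following recursion (cf. \cite{BS}):
$$(t^{|R|}-1)\,m_S=\sum_{J\ne S}(-1)^{r-|J|}m_J.$$
To obtain it, take \eqref{canon} for $V=\sgn$ and move the term $J=S$ to the right side. Then multiply by $\mathsf M^{-1}$ on the left and by $\iota+(-1)^r$ on the right, and compare the diagonal entries. Here one uses that $\mathsf M^{-1}i_Fp_F$ is the inverse of the $F\times F$ block of $\mathsf M$, and that no proper coset contains both $w$ and $w_0w$.

For a dihedral group of order $2n$ the recursion gives
$$m_J=\frac{1+t^2}{(1-t^2)(1-t^{2n})}.$$
This has a simple pole at $\zeta$ for $n=3$, and no pole for $n=2,4$. Since $|R|$ is $12$ or $18$, it follows that $m_S$ has a double pole at $\zeta$. But $P_W$ has only a simple zero there, a contradiction.
\end{proof}

\subsection{The remaining denominators}

\begin{cor}\label{pole}
Let $Z'=Z[\Phi_d^{-1},\ d\in D(W)]$. Then $h^r$ kills $Q_W(H)\otimes_ZZ'$.
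\end{cor}

\begin{proof}
We have to show that the square matrix $h^rM_W^{-1}$ has entries in $Z'$. As $Z'$ is factorial, this can be checked in the localization at each prime $\pp$ of height one. By Theorem \ref{zeros} we may assume that $\pp$ is generated by $h$ or by a prime number. Then $P_W(t)$ is a unit, so $H_\pp=Z_\pp\times H'$, where the first factor corresponds to $\mathbf1$. In $H'$ we have $\prod_E(\pi-t^{n_E})=0$, the product being over the nontrivial $E$.

If $\pp$ is generated by a prime number, this shows that $\pi-1$ is invertible in $H'$. If $\pp=(h)$, note that $(\pi-1)/h\in H$, because $H/hH=\Z[W]$. This element is invertible in $H'$, since all $(t^{n_E}-1)/h$ are units. In both cases $h$ is a central multiple of $\pi-1$ in $H'$. Since $Q_W(\mathbf1)=0$, Lemma \ref{induct}(ii) and induction on $r$ show that $h^r$ kills $Q_W(V)$ for every $H_\pp$-module $V$.
\end{proof}

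\section{Monodromic objects in the glued category}

\subsection{Recollections}
For a coset $F=W_Jy$ let $\cA_F$ be the category glued from the copies of $\operatorname{Perv}(X)$ indexed by $F$. It is equivalent to $\cA_J:=\cA_{W_J}$. For $s\in S$ let $T_s=\alpha_s^\vee(\mathbb G_m)$, and let $Q_s$ be the commutator subgroup of the minimal parabolic subgroup. Let $q_s:X/T_s\to G/Q_s$ be the natural $\mathbb P^1$-bundle, and let $K^s\subset K_0(X)$ be the span of the simple perverse sheaves pulled back from $G/Q_s$. We use the following facts from \cite{P}.
\begin{itemize}
\item[(a)] $K_0(\cA_F)$ is the group of $x\in K_0(X)^F$ with $x_{sw}-\phi_sx_w\in K^s$ for $s\in J$, $w\in F$ (2.4.3, 3.4.1, 5.6.1).
\item[(b)] The image of $\phi_s^2-1$ lies in $K^s$, and $\phi_s=-t$ on $K^s$. On classes pulled back from $X/T_s$ one has $\phi_s=1-tq_s^*q_{s!}$ (4.1.1, 6.1.1, 6.2.3).
\item[(c)] If $A$ is simple and $A_w\ne0$, then $A_w$ is simple and $A$ is a quotient of $j_{w,!}A_w$. If in addition $A_{sw}=0$, then $A_w$ is pulled back from $G/Q_s$ (1.3.1, 1.3.2, 4.1.2).
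\item[(d)] For $F\subset F'$ the restriction $j_F^*:D^b(\cA_{F'})\to D^b(\cA_F)$ has a left adjoint $Lj_{F,!}$. The $w$-component of $Lj_{F,!}A$ is $\cF_{wg^{-1}}A_g$, where $g=g_F(w)$. So this functor induces $i_F$ on $K_0$ (7.1.2).
\item[(e)] Every object of $\cA$ is a quotient of an object of finite projective dimension. The $\Ext$-spaces in $\cA_{\overline k}$ are finite-dimensional (8.1.1, 8.1.2 and its proof).
\end{itemize}
As usual, $D^b(\operatorname{Perv}(X))$ is identified with $D^b_c(X,\overline\Q_l)$ by \cite{Be}. We also use that $\cF_w$ intertwines the right action of $T$ on $X$ with its twist by $w$.

Call an object of $D^b(\cA_F)$ \emph{perfect} if it lies in the thick subcategory generated by the images of the functors $Lj_{y,!}$, $y\in F$. Clearly $Lj_{F,!}$ preserves perfect objects. So does $j_F^*$, because $j_F^*Lj_{y,!}\simeq Lj_{g,!}\cF_{gy^{-1}}$ with $g=g_F(y)$.

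By adjunction, a perfect object of $D^b(\cA)$ has finite projective dimension. \emph{Its class lies in $K^{fp}$.} Indeed, by (e) it is represented by a finite complex in which all terms but the leftmost have finite projective dimension, and then so does the leftmost term.

\subsection{Reduction to Hecke algebras}
For the rest of this section fix $J\subset S$ and put $r=|J|$. Chambers and faces refer to $W_J$ and its root system $R_J$. Let $T_J=\prod_{s\in J}T_s$, and let $m:T_J\times X\to X$ be the action. For a Kummer sheaf $\LL$ on $T_J$ define $R_\LL\subset R_J$ and $W_\LL$ as before; $W_\LL$ fixes $\LL$. Since $\LL$ extends to a Kummer sheaf $\LL'$ on $T$, and $W_\LL$ is parabolic in $W_{\LL'}$, we have $D(W_\LL)\subset D(G)$.

Suppose that $\LL$ is defined over $k$, with trivial stalk at $1$. A complex on $X$ is \emph{$\LL$-monodromic} if its simple perverse constituents $C$ satisfy $m^*C\simeq\LL\boxtimes C$. Let $K_\LL\subset K_0(X)$ be the span of such $C$. Then $\phi_wK_\LL\subset K_{w\LL}$ for $w\in W_J$. An object $A\in D^b(\cA_J)$ is \emph{$\LL$-monodromic} if every $A_w$ is $w\LL$-monodromic.

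Let $W^\LL\subset W_J$ be the set of chambers contained in the dominant chamber of $R_\LL$. Every element of $W_J$ is uniquely a product $yx$ with $y\in W^\LL$ and $x\in W_\LL$. Define
$$\eps:K_\LL^{W_\LL}\to K_0(X)^{W_J},\qquad(\eps v)_{yx}=\phi_yv_x.$$
Part (i) of the next lemma is a form of the known structure of monodromic Hecke algebras (cf. \cite{LY,MF3}).

\begin{lem}\label{reduce}
\textup{(i)} The operators $\phi_x$, $x\in W_\LL$, make $K_\LL$ a module over $H(W_\LL)$.

\textup{(ii)} One has $\eps i_x=i_x$ on $K_\LL$ for $x\in W_\LL$, where the two maps $i_x$ refer to $W_\LL$ and $W_J$.

\textup{(iii)} The group $\eps K_{W_\LL}(K_\LL)$ is contained in $K_0(\cA_J)$. After inverting $1+u$, it contains the classes of all $\LL$-monodromic objects.
\end{lem}

\begin{proof}
Regard $\tau_{w',w}$ as a map $K_{w\LL}\to K_{w'\LL}$. If the wall between $w$ and $sw$ does not belong to $R_\LL$, then $K^s\cap K_{w\LL}=0$. So by (b) the maps $\tau_{sw,w}$ and $\tau_{w,sw}$ are mutually inverse. Moving along a geodesic inside a chamber of $R_\LL$, we deduce that
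\begin{equation}\label{move}
\tau_{w'',w'}\tau_{w',w}=\tau_{w'',w}
\end{equation}
whenever $w'$ lies in the same chamber of $R_\LL$ as $w$ or as $w''$.

Let $\sigma$ be a simple reflection of $W_\LL$, and let $y\in W^\LL$ be any chamber adjacent to its wall. Then $y\sigma=sy$ with $s\in J$, and \eqref{move} gives $\phi_\sigma=\phi_y^{-1}\phi_s\phi_y$ on $K_\LL$. The classes in $K_{y\LL}$ are pulled back from $X/T_s$, so the quadratic relation follows from (b). If $x\sigma$ is longer than $x$ in $W_\LL$, then $x\sigma$ and $y\sigma$ lie on the same side of the wall of $\sigma$. Hence
$$\tau_{x\sigma,1}=\tau_{x\sigma,y\sigma}\tau_{y\sigma,y}\tau_{y,1}=\tau_{x\sigma,\sigma}\tau_{\sigma,1},$$
that is, $\phi_{x\sigma}=\phi_x\phi_\sigma$. This proves (i), and (ii) follows from \eqref{move}.

For (iii) we apply (a) to tuples in $\bigoplus_wK_{w\LL}$. The conditions at the walls outside $R_\LL$ say that the tuple has the form $\eps v$. Any other pair of adjacent chambers has the form $yx$, $syx=y\sigma x$ as above. The condition there is $\phi_y(v_{\sigma x}-\phi_\sigma v_x)\in K^s$. By (b) we have $(\phi_s-1)K_{y\LL}\subset K^s\cap K_{y\LL}$, with equality after inverting $1+t$.
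\end{proof}

\begin{lem}\label{span}
For $V=K_\LL\otimes_ZZ_D$ the map $\mu:K_{W_\LL}(H(W_\LL))\otimes V\to K_{W_\LL}(V)$ is onto.
\end{lem}

\begin{proof}
Write $W_\LL=W_1\times\dots\times W_n\times W'$, where the $W_i$ are the Weyl groups of those factors $\SL_3$ of $G$ whose roots all lie in $R_\LL$. The Poincar\'e polynomial of a reflection subgroup divides that of the ambient group, and $2\in D(G)$. So $P_{W'}(t)$ is invertible in $Z_D$, by the last assertion of Theorem \ref{zeros}. Lemma \ref{tor}(i) gives the surjectivity of $\mu$ for $W'$.

We now add the factors $W_i$ one at a time. Suppose $\mu$ is onto for a product $W''$ not involving $W_1$, and put $V''=K_{W''}(V)$. Since $1+t$ is invertible, $K_{W_1\times W''}(V)=K_{W_1}(V'')$. By Lemma \ref{tor}(ii) it suffices to show that $V''_s\cap V''_{s'}\subset eV''$, where $s$, $s'$ and $e$ refer to $W_1$.

Write $G=\SL_3\times G'$ and $X'=G'/U'$. The classes in $K_\LL$ come from $\mathcal B\times X'$, where $\mathcal B$ is the flag variety of $\SL_3$. Let $q:\mathcal B\times X'\to X'$ be the projection. From (b) and the formula $e=(1-\phi_s)(1-\phi_{s'})(1-\phi_s)-t(1-\phi_s)$ we get $e=t^3q^*q_!$. The components of any $v\in V''_s\cap V''_{s'}$ are pulled back along both projections $\mathcal B\to\mathbb P^2$. Restricting to the Bruhat cells one after another, we see that they are pulled back along $q$. Let $v'$ be the restriction of $v$ to $\{b\}\times X'$, extended by zero, where $b$ is the base point. Then $v'\in V''$, since this operation commutes with $H(W'')$, and $v=e(u^3v')$.
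\end{proof}

\subsection{Iterated cones}
Let us say that $A\in D^b(\cA_J)$ is \emph{monodromic} if each simple constituent of $A_{\overline k}$ is $\LL$-monodromic for some $\LL$. For a proper coset $F\subset W_J$ let $\Theta_FA$ be a cone of $Lj_{F,!}j_F^*A\to A$. Let $\Theta A$ be the result of applying all the $\Theta_F$ in a fixed order. If $A$ is perfect, then so is $\Theta A$. On $K_0$ this construction induces the operator
$$\theta=\prod_{F\ne W_J}(1-i_Fp_F).$$

\begin{lem}\label{cones}
For every $A\in D^b(\cA_J)$ the object $\Theta A$ is monodromic.
\end{lem}

\begin{proof}
We may assume that $k=\overline k$. For a simple object $A'$ let $R(A')$ be the set of $\alpha\in R_J$ such that every $A'_w$ is equivariant under $(w\alpha)^\vee(\mathbb G_m)$. By (c), it is enough to test this on one nonzero component. By (d), every constituent $A''$ of $Lj_{F,!}j_F^*A'$ satisfies $R(A'')\supset R(A')$.

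Let $A'$ be a constituent of an object of the form $\Theta_FA$. Then $A'_w=0$ for $w\in F$. Take $w$ with $A'_w\ne0$. A geodesic from $w$ to $g_F(w)$ contains a step $y,sy$ with $A'_y\ne0$ and $A'_{sy}=0$. By (c), the root $y^{-1}\alpha_s$ lies in $R(A')$. This root does not vanish on the face $F$. By the previous paragraph, the existence of such a root for all constituents persists when further cones are taken.

Thus, for a constituent $A'$ of $\Theta A$, the roots in $R(A')$ have no common zero other than the origin. So for each nonzero $A'_w$ there is an isogeny $f:\mathbb G_m^r\to T_J$ under which $A'_w$ is equivariant. Then $m^*A'_w$, which is simple up to a shift, is a summand of $f_*\overline\Q_l\boxtimes A'_w$. Since $f_*\overline\Q_l$ is a sum of Kummer sheaves, the lemma follows from (c).
\end{proof}

\begin{lem}\label{split}
Let $\LL$ be defined over $k$. Every monodromic $A\in D^b(\cA_J)$ is the direct sum of an $\LL$-monodromic object and an object with no $\LL$-monodromic constituents.
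\end{lem}

\begin{proof}
We have to show that $\Ext^*(A,A')=0$ for monodromic objects $A$ and $A'$ of the two different kinds, in either order. The analogous vanishing on $X$ holds because a nontrivial Kummer sheaf on $T_J$ has no cohomology. By adjunction, $\Ext^*(Lj_{w,!}A_w,A')=0$. So $\Ext^*(A,A')$ does not change if we replace $A$ by the cone of $\bigoplus_wLj_{w,!}A_w\to A$. This cone is of the same kind as $A$, and it lies in $D^{\le n-1}$ if $A\in D^{\le n}$. Repeating the step kills any given $\Ext^i$.
\end{proof}

We denote by $\pr_\LL$ the corresponding projection on the classes of monodromic objects.

\section{Proof of Theorem \ref{main}}

\subsection{Sufficiency}
In this subsection all Grothendieck groups are tensored with $Z_D$. If $k$ is algebraically closed, this amounts to inverting $N$. Indeed, $\Phi_d(1)=1$ unless $d$ is a power of a prime, in which case $\Phi_d(1)$ is that prime, and the prime belongs to $D(G)$ together with $d$. So part (ii) and the ``if'' direction of part (i) follow from the case $J=S$ of the next statement.

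\begin{prop}\label{suff}
For every $J$ and $k$ the module $K_0(\cA_J)$ is spanned over $Z_D$ by perfect objects.
\end{prop}

\begin{proof}
We use induction on $r=|J|$, the case $r=0$ being trivial. Let $\overline K$ be the quotient of $K_0(\cA_J)$ by the span of the perfect objects. By the induction hypothesis $\theta$ acts on $\overline K$ as the identity. By Lemma \ref{cones}, $\overline K$ is therefore spanned by simple monodromic objects. Such an object is the direct image of an $\LL$-monodromic object over the field of definition of some $\LL$. Direct image along a finite extension of $k$ preserves perfect objects. So it suffices to treat $\LL$-monodromic objects with $\LL$ defined over $k$.

Write $H=H(W_\LL)$. By Lemmas \ref{reduce}(iii) and \ref{span}, we have to show that $\eps(\xi v_0)$ vanishes in $\overline K$ for all $\xi\in K_{W_\LL}(H)$ and $v_0\in K_\LL$.

Let $a_\LL:K_0(X)\to K_\LL$ be the operator $C\mapsto m_!(\LL\boxtimes C)$. It is onto. Indeed, the torsor $X\to X/T_J$ has a constructible section, and $v_0\in K_\LL$ is the image of its restriction to this section, extended by zero.

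By Corollary \ref{pole} we can write $h^r\xi=\sum_{y\in W_\LL}i_y(\eta_y)$ with $\eta_y\in H\otimes Z_D$. Expanding the $\eta_y$ in the basis $\phi_x$, we regard them as operators on the whole of $K_0(X)$. We claim that for every $v\in K_0(X)$
\begin{equation}\label{key}
\pr_\LL\,\theta\sum_{y\in W_\LL}i_y(\eta_yv)=\theta\,\eps(\xi\,a_\LL v).
\end{equation}
By Lemmas \ref{cones} and \ref{split}, the left side is a combination of direct summands of perfect objects. Since $\theta=1$ on $\overline K$, the claim will finish the proof.

Suppose first that $k$ is finite. Let $a$ act on tuples by $a_{w\LL}$ in the $w$-component. Since $a_{w\LL}\phi_w=\phi_wa_\LL$, the operator $a$ commutes with $\theta$, and $a\,i_y\eta_y=i_y\eta_ya_\LL$ for $y\in W_\LL$. On classes of monodromic objects we have $a=h^r\pr_\LL$, because $[R\Gamma_c(T_J)]=h^r$. Using Lemma \ref{reduce}(ii), we see that $h^r$ times the left side of \eqref{key} equals
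$$\theta\sum_yi_y(\eta_ya_\LL v)=h^r\,\theta\,\eps(\xi\,a_\LL v).$$
As $K_0(X)$ is a free module, we can cancel $h^r$.

Now let $k$ be algebraically closed, and let $k_0\subset k$ be a large finite subfield. Apply \eqref{key} to the group $G\times G$ over $k_0$, with $J$ in the first factor, and to the class of the diagonal in $X\times X$. Then apply componentwise the map
$$K_0((X\times X)_{k_0})\to K_0(X),\qquad C\mapsto\pr_{1!}(C_k\otimes\pr_2^*v).$$
This map sends the diagonal to $v$ and commutes with the operators $\phi_w$ and $a_\LL$. It preserves $\LL'$-monodromic classes for every $\LL'$, so it also commutes with $\pr_\LL$. This gives \eqref{key} over $k$.
\end{proof}

\subsection{Necessity}
Let $k$ be finite, $d\in D(G)$ and $\pp=(\Phi_d)\subset Z$. If $\Phi_d$ is not invertible in $\Sigma^{-1}Z$, then $\Sigma$ does not meet $\pp$. So it suffices to prove that $K^{fp}_\pp\ne K_0(\cA)_\pp$. As in the appendix to \cite{P}, the obstruction is a pole of the Euler form.

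Let $\Lambda=K_0(\operatorname{Spec}k)$. This is a commutative ring, free over $Z$. For $A$ of finite projective dimension put
$$\langle A,A'\rangle=\sum_i(-1)^i\,[\Ext^i_{\cA_{\overline k}}(A_{\overline k},A'_{\overline k})]\in\Lambda.$$
This depends only on the class of $A$ in $K_0(\cA)$. Indeed, that is clear if $A'$ has finite injective dimension. By Proposition \ref{suff} and Verdier duality \cite[2.6]{KL}, such $A'$ span $K_0(\cA)\otimes Z_D$. We obtain a sesquilinear form on $K_0(\cA)$ with values in $\Lambda\otimes Z_D$, which maps $K^{fp}\times K_0(\cA)$ to $\Lambda$. By adjunction,
\begin{equation}\label{adj}
\langle i_y(v),x\rangle=\langle v,x_y\rangle_X,
\end{equation}
where the right side is the Euler form of $X$.

Choose a Kummer sheaf $\LL$ on $T$ with $d\in D(W_\LL)$, and suppose first that it is defined over $k$. The Bruhat cell $X_w=UwB/U$ is isomorphic to $\mathbb A^{\ell(w)}\times T$. Let $\delta_{w,\LL}$ be the class of $\overline\Q_l\boxtimes\LL$ on $X_w$, extended by zero. Let $V_\LL\subset K_\LL$ be the free $\Lambda$-module spanned by these classes. The matrix of $\langle\,,\rangle_X$ in this basis is triangular, with diagonal entries $[R\Gamma(T)]=(1-u)^r$. Since $d\ge2$, the form on $V_\LL$ becomes perfect after localization at $\pp$.

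\begin{lem}
$V_\LL$ is a free module over $H(W_\LL)\otimes_Z\Lambda$.
\end{lem}

\begin{proof}
The module $V_\LL$ contains the class of every left $U$-equivariant complex $C$ with $m^*C\simeq\LL\boxtimes C$. Hence $\phi_wV_\LL\subset V_{w\LL}$. The class $\phi_s\delta_{w,\LL}$ is supported on $X_w\cup X_{ws}$. If $ws>w$, then a fibre of $X\to G/Q_s$ contained in this union is a punctured plane, and it meets $X_w$ in a punctured line. So the coefficient of $\delta_{ws,s\LL}$ is, up to a twist, the class of $R\Gamma_c(\mathbb G_m,-)$ of a Kummer sheaf tensored with a nontrivial Artin--Schreier sheaf. This cohomology is one-dimensional, so the coefficient is a unit. It follows that the classes $\phi_w\delta_{1,w^{-1}\LL}$, $w\in W$, form a $\Lambda$-basis of $V_\LL$.

By \eqref{move} we have $\phi_{xy^{-1}}=\phi_x\phi_{y^{-1}}$ on $K_{y\LL}$ for $x\in W_\LL$ and $y\in W^\LL$. Thus the classes $\phi_{y^{-1}}\delta_{1,y\LL}$, $y\in W^\LL$, form a basis over $H(W_\LL)\otimes\Lambda$.
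\end{proof}

By Lemma \ref{reduce} we have submodules $\mathcal N_0\subset\mathcal N\subset K_0(\cA)_\pp$, where
$$\mathcal N=\eps K_{W_\LL}(V_\LL)_\pp,\qquad\mathcal N_0=\sum_{y\in W_\LL}i_y(V_\LL)_\pp.$$
The lemma and Theorem \ref{zeros} show that $\mathcal N/\mathcal N_0=Q_{W_\LL}(V_\LL)_\pp$ is nonzero. By \eqref{bases}, $K_{W_\LL}(V_\LL)$ is a free direct summand of the $\Lambda$-module $V_\LL^{W_\LL}$. Hence, by \eqref{adj}, every $\Lambda_\pp$-linear functional on $\mathcal N$ has the form $\langle x,\cdot\rangle$ with $x\in\mathcal N_0$.

Suppose that $\langle\mathcal N,\mathcal N\rangle\subset\Lambda_\pp$. Then $x\mapsto\langle x,\cdot\rangle$ is a semilinear map from $\mathcal N$ to its dual, and it is already surjective on $\mathcal N_0$. A surjection of free modules of the same finite rank is injective, so $\mathcal N_0=\mathcal N$, a contradiction. Thus there are $x,x'\in\mathcal N$ with $\langle x,x'\rangle\notin\Lambda_\pp$, and then $x\notin K^{fp}_\pp$.

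In general, construct $x$ and $x'$ over the field of definition $k'$ of $\LL$. The direct image of $x$ is a class over $k$, and its base change to $k'$ is the sum of the Galois conjugates of $x$. For a nontrivial element of the Galois group, a multiple of the conjugate lies in $\sum_{y\in W_\LL}i_y(K_{\LL'})$ with $\LL'\ne\LL$. By \eqref{adj} this conjugate is orthogonal to $x'$. So the sum has the same pairing with $x'$ as $x$ does, and the direct image of $x$ is not in $K^{fp}_\pp$. Theorem \ref{main} is proved.\qed

\subsection{Final remarks}
1. The proof shows that the poles of the Euler form on $K_0(\cA)$ are exactly the roots of unity whose order lies in $D(G)$.

2. Theorem \ref{main}(i) also holds for the mixed category $\cA_m$ and the category of Weil objects $\cA^{\mathrm{Fr}}$ of \cite[9.1]{P}. For $\cA_m$ the proof is unchanged, since all our constructions preserve mixedness. Every simple object of $\cA^{\mathrm{Fr}}$ is a twist of an object of $\cA$ by a character of $\Z$ (by (c) and \cite[1.3.14]{D2}), which gives sufficiency. The proof of necessity applies with $\Lambda=\Z[\overline\Q_l^{\,*}]$.

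3. We have determined the support of $K_0(\cA)/K^{fp}$ but not its module structure. We do not claim that the integer $N$ in Theorem \ref{main}(ii) is minimal, and we do not treat the categories in which the Frobenius is twisted by an element of $W$.

\end{document}
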